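# One design for all causal effects under anonymous interference: Priority designs and minimax rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under anonymous interference, a unit with $d$ neighbors has $2(d+1)$ potential outcomes, and graph-aware designs are usually tuned to two of them. We show that a single design estimates all of them. On every graph with $n$ units and maximum degree $d$, our *priority design* gives an unbiased estimator of every average and policy-averaged causal effect, with variance $O(d^2/n)$ and exponential tails. The entire response surface therefore has the same worst-case cost as the total treatment effect alone. No design and estimator does better on almost any regular graph of large degree. The construction applies to any exposure mapping, and it is also minimax for binned and multi-type counts. We then determine the worst-case minimax risk of every individual contrast, up to a factor $\log^3 d$, through an explicit index of its weights. For the standard estimands the logarithm disappears. For example, comparing $k$ with $k'$ treated neighbors has minimax risk of order $d^2/\{n(d+1-|k-k'|)\}$.

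**Keywords:** causal inference, anonymous interference, network experiments, response surface, minimax risk

## 1. Introduction

A common model for network experiments lets the outcome of a unit depend on its own treatment and on the number of its treated neighbors (Hudgens and Halloran, 2008; Manski, 2013; Aronow and Samii, 2017). Direct effects, spillover effects, thresholds and the effects of rollout policies are all summaries of the resulting response surface. Investigators often want several of these summaries, and may not know in advance which ones will matter.

Karwa, Airoldi and Rubin (2026) divide such summaries into average causal effects (ACEs), which compare fixed treatment–exposure conditions, and expected causal effects (ECEs), which average over an allocation policy. They show that classical designs can need samples exponential in the degree $d$ for ACEs, and they construct separate graph-aware designs for the direct, indirect and total effects. They conclude that the estimand has to be fixed together with the design. Randomized graph cluster randomization (Ugander and Yin, 2023) and the conflict graph design (Kandiros et al., 2024) also target one prespecified effect. The latter attains variance $O(d/n)$ for the direct effect and $O(d^2/n)$ for the total effect. Viviano (2020) optimizes a design for a finite list of model-based estimands.

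Lower bounds over all designs and estimators are recent. Kandiros, Harshaw and Sävje (2026) bound the minimax risk of two-arm contrasts in terms of pairwise conflicts, under the identity exposure mapping. Karwa and Airoldi (2026) allow general mappings. They show that pairwise conflicts do not determine the risk under count exposure, and they analyze a threshold contrast and contrasts of nearby doses on random bipartite graphs. To our knowledge, two questions remain open. How precisely can one experiment estimate the whole response surface? And which contrasts are intrinsically hard?

We first show that the whole surface can be estimated with variance $O(d^2/n)$ at every point, on every graph, and that this rate is optimal (Theorems 1 and 3). A Bernoulli design has variance exponential in $d$ for this task. Dividing the focal units of an independent-set or conflict graph design among the $2(d+1)$ conditions gives a bound of order $d^3/n$. The improvement comes from letting focal neighborhoods overlap. A unit that needs exactly $k$ treated neighbors can still obtain them after any $\min(k,d-k)$ of its neighbors have been assigned by others. We call this number the *margin* of the exposure. Few exposures have small margins, and serving them first lets all the others fit around them.

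We then determine the worst-case minimax risk of every contrast up to a logarithmic factor (Theorem 4), and up to constants for the standard ACEs and ECEs (Theorem 5). Difficulty does not follow the division between the two classes. Apart from the scale of its weights, a contrast is hard when it puts weight near both the all-control and the all-treated neighborhoods.

Letting units request exposures independently and settling conflicts by a fixed order is an idea of Kandiros et al. (2024). Related sequential and ordered-proposal designs appear in Toulis and Kao (2013) and Karwa and Airoldi (2026), and Cai, Zhang and Airoldi (2024) let focal units share neighbors. Our additions are the ordering by margins, weights that decrease gradually with the amount of conflict, and matching lower bounds.

Section 2 defines the model and the margins. Section 3 treats the entire surface and Section 4 treats single contrasts. Section 5 draws implications for practice, and Section 6 lists what remains open. Proofs are in the appendices.

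## 2. Response surfaces and exposure margins

### 2.1 Potential outcomes and estimands

The $n$ units are the vertices of a known undirected graph with maximum degree $d\ge1$, and we put $D=d+1$. Unit $i$ has neighborhood $N_i$, degree $d_i$ and closed neighborhood $\mathcal C_i=\{i\}\cup N_i$. Treatments are binary.

**Assumption 1 (Exposure mapping).** For each unit there is a known map $f_i$ from $\{0,1\}^{N_i}$ onto a set $\mathcal E_i$ such that the outcome under assignment $\mathbf z$ is $Y_i\{z_i,f_i(\mathbf z_{N_i})\}$.

*Count exposure* is the case $f_i=\sum_{j\in N_i}z_j$. No outcome model is imposed. A *cell* is a triple $a=(i,z,e)$, and $Y_a=Y_i(z,e)$. An assignment *reveals* $a$ if it gives unit $i$ treatment $z$ and exposure $e$. We consider all linear estimands
$$
\tau_w=\frac1n\sum_a w_aY_a,\qquad\text{and write}\qquad W=\max_i\sum_{a\text{ of unit }i}|w_a|.
$$
An ACE has weights $+1$ and $-1$ on two cells of each unit. A difference of two policy averages has $W\le2$. When all units have the same exposure levels, we write $\mu(z,e)=n^{-1}\sum_iY_i(z,e)$.

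A *strategy* consists of a design, which draws the assignment before any outcome is seen, and an estimator. The estimator may use the observed outcomes and all of the design's random draws. Suprema over $Y$ range over tables with $|Y_a|\le1$. The letters $c$ and $C$ denote positive absolute constants.

### 2.2 Margins

**Definition 1 (Margin and fragility).** The *margin* $m_a$ of $a=(i,z,e)$ is the largest $m\le d_i$ such that every assignment of any $m$ neighbors of $i$ can be completed to one with exposure $e$. The *fragility* of the exposure mapping is
$$
\kappa=\max_{i,\;m\ge0}\ \frac{\#\{\text{cells of unit }i\text{ with margin at most }m\}}{m+1}.
$$

**Example 1 (Counts).** The cell $(i,z,k)$ has margin $\min(k,d_i-k)$, so $\kappa\le4$.

**Example 2 (Binned counts).** On a $d$-regular graph, group the counts into $K$ intervals of equal length $D/K$. The $j$th interval has margin $(D/K)\min(j,K+1-j)-1$, so $\kappa\le4K/D$.

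**Example 3 (Several types of neighbors).** Suppose each unit has $d/T$ neighbors of each of $T$ types, and the exposure is the vector of counts by type. There are $K=(d/T+1)^T$ levels. The margin is the smallest of the $T$ count margins, so $\kappa\le4T^2K/d$.

## 3. Design-based estimation of the entire response surface

### 3.1 The priority design

Let
$$
b=\max_i\sum_{j\in\mathcal C_i}(d_j+1)\le D^2 .
$$
List the cells of each unit in nondecreasing order of margin, and let $r_a$ be the position of $a$ in its list. Order all cells by $r_a$, breaking ties arbitrarily, and write $v\prec a$ if $v$ comes before $a$.

**Design (PD-1).**

1. Draw $\xi_a\sim\mathrm{Bernoulli}(x)$ independently for all cells, with $x=1/(4\kappa b)$. Call $a$ *active* if $\xi_a=1$.
2. Visit the active cells in order. If the treatments fixed so far can be completed so as to reveal $a=(i,z,e)$, fix the remaining treatments in $\mathcal C_i$ in such a way. Otherwise skip $a$.
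3. Assign control to all remaining units.

For a cell $a$ of unit $i$ and a cell $v$ of unit $l$, define
$$
M_{av}=\mathbf 1\{v\prec a\}\left(\mathbf 1\{i\in\mathcal C_l\}+\frac{|N_i\cap\mathcal C_l|}{m_a+1}\right),\qquad
\psi_a=\Big(1-\sum_vM_{av}\xi_v\Big)_+,\qquad \pi_a=\mathbb E\psi_a .
$$
If $\psi_a>0$, then at the turn of $a$ the treatment of $i$ is still free and at most $m_a$ of its neighbors are fixed. An active cell with $\psi_a>0$ is therefore revealed. The estimator is
$$
\hat\tau_w=\frac1n\sum_{a=(i,z,e)}w_a\,\frac{\xi_a\psi_a}{x\,\pi_a}\,Y_i^{\mathrm{obs}} .
$$
Each $\pi_a$ can be computed exactly by convolving independent integer-valued variables. The design does not involve $w$.

**Theorem 1 (One design for all estimands).** *On every graph and for every exposure mapping, under PD-1 the estimator $\hat\tau_w$ is design-unbiased for every $w$, and*
$$
\operatorname{Var}(\hat\tau_w)\le\frac{49\,\kappa b}{n^2}\sum_aw_a^2Y_a^2 .
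$$
*If $|Y_a|\le1$ for all $a$, then for $0<t\le W$,*
$$
\Pr(|\hat\tau_w-\tau_w|\ge t)\le2\exp\left(-\frac{nt^2}{106\,\kappa b\,W^2}\right).
$$

The proof is given in Appendix A.1. Up to a constant, the variance bound is what one would obtain if every potential outcome could be sampled independently with probability $1/(\kappa b)$.

**Corollary 2 (Simultaneous bands).** *Assume count exposure and $|Y_a|\le1$. Estimate each point of the surface $n^{-1}\sum_iY_i(z,\lfloor\phi d_i\rfloor)$, $z\in\{0,1\}$, $\phi\in[0,1]$, by the corresponding $\hat\tau_w$. Each estimate has variance at most $196\,b/n$. With probability at least $1-\gamma$, all errors are at most $21\sqrt{b\log(4D^2/\gamma)/n}$, provided this number is at most one.*

### 3.2 Lower bounds

**Theorem 3 (Optimality for the surface).** *There is an absolute constant $K_0$ for which the following holds. Suppose all units have the same $K\ge K_0$ exposure levels, in one of two settings:*

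*(i) count exposure on a $d$-regular graph whose adjacency eigenvalues, apart from the largest, are at most $\lambda$ in absolute value; put $V=d^3/(\lambda^2n)$;*

*(ii) any common exposure mapping on a disjoint union of complete bipartite graphs $K_{d,d}$, with $n\ge dK$; put $V=dK/n$.*

*Then every design and all estimators $\hat\mu(0,e)$ satisfy*
$$
\sup_Y\frac1K\sum_e\mathbb E\{\hat\mu(0,e)-\mu(0,e)\}^2\ge c\min(1,V),
$$
$$
\sup_Y\Pr\Big\{\max_e|\hat\mu(0,e)-\mu(0,e)|\ge c\min\big(1,\sqrt{V\log K}\big)\Big\}\ge\frac12 .
$$

The proof is given in Appendix A.2. A uniformly random $d$-regular graph with $d=O(n^{2/3})$ has $\lambda=O(\sqrt d)$ with probability tending to one (Cook, Goldstein and Johnson, 2018). Hence, for $d\ge K_0$ and $n\ge d^2\log d$, on almost every $d$-regular graph the surface has minimax mean squared error of order $d^2/n$ and minimax uniform error of order $\sqrt{d^2\log d/n}$. PD-1 attains both.

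Setting (ii) shows that PD-1 also attains the worst-case rate $dK/n$ whenever $\kappa=O(K/d)$. This covers Example 2, and Example 3 for fixed $T$.

## 4. Estimation of a single contrast

We now assume count exposure and allow the design to depend on the estimand.

### 4.1 An index of difficulty

Call the cell $a=(i,z,k)$ *low* if $k\le d_i/2$ and *high* otherwise. Its *relative margin* is $\rho_a=(m_a+1)/(d_i+1)\in[1/D,1]$. The weight near the two ends of the exposure range is measured by
$$
A(t)=\max_i\sum_{\substack{a\text{ low, of unit }i\\ \rho_a\le t}}|w_a|,\qquad
B(t)=\max_i\sum_{\substack{a\text{ high, of unit }i\\ \rho_a\le t}}|w_a| .
$$

**Definition 2 (Index of an estimand).** For $0<s\le t\le1$, let
$$
\Gamma_{s,t}(\alpha,\beta)=\min\left\{\frac{\alpha\beta}{\sqrt{st}},\ \frac{\alpha^2}{t}\right\}.
$$
The index $Q(w)$ is the largest of $W^2$, $\sup_{s\le t}\Gamma_{s,t}\{A(s),B(t)\}$ and $\sup_{s\le t}\Gamma_{s,t}\{B(s),A(t)\}$.

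Taking $s=t$ shows that $Q(w)\ge A(t)B(t)/t$ for every $t$.

On $d$-regular graphs, a *contrast* is a nonzero array $w(z,k)$ that is common to all units and sums to zero. For $nd$ even, its worst-case minimax risk is
$$
R(w)=\max_{d\text{-regular graphs on }n\text{ units}}\ \ \inf_{\text{strategies}}\ \ \sup_Y\ \mathbb E(\hat\tau-\tau_w)^2 .
$$

**Theorem 4 (Minimax risk of every contrast).**

*(i) On every graph of maximum degree $d$ and for all weights $w$, there are a design and an unbiased estimator with*
$$
\sup_Y\operatorname{Var}(\hat\tau)\le C\,\frac{d\,Q(w)}{n}\log^3(2D).
$$

*(ii) Let $w$ be a contrast whose smallest nonzero weight has absolute value $w_{\min}$. If $n\ge Cd^2W/w_{\min}$, then $R(w)\ge c\,d\,Q(w)/n$.*

The proof is given in Appendices B.3 and B.4.

### 4.2 Rates for ACEs and ECEs

Let $g_p(k)$ be the Binomial$(d,p)$ probability of $k$, and let $P_p(z,k)=p^z(1-p)^{1-z}g_p(k)$ be the law of a unit's treatment and count under the Bernoulli$(p)$ policy.

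**Theorem 5 (Sharp rates).** *For $n\ge Cd^2$, the risk $R(w)$ is within absolute constant factors of the last column below. Unbiased estimators attain these rates on every $d$-regular graph.*

| Estimand | Weights | Order of $R(w)$ |
|---|---|---|
| Any ACE | $+1$ at $(z,k)$ and $-1$ at $(z',k')\ne(z,k)$ | $\dfrac{d^2}{n(d+1-\lvert k-k'\rvert)}$ |
| Expected policy effect | $P_{p'}-P_p$ | $\dfrac{W^2d^2}{n(d+1-d\lvert p-p'\rvert)}$ |
| Expected direct effect | $(2z-1)\,g_p(k)$ | $d/n$ |
| Expected indirect effect, $0<p<1$ | $p^z(1-p)^{1-z}\,\partial_pg_p(k)$ | $W^2d/n$ |

The proof is given in Appendix B.5. In the second row, $W$ is twice the total variation distance between $P_p$ and $P_{p'}$. In the last row, $W=\mathbb E|S-dp|/\{p(1-p)\}$ with $S\sim\mathrm{Binomial}(d,p)$. For fixed $p$ this is of order $\sqrt d$, so the rate is $d^2/n$; Karwa, Airoldi and Rubin (2026) give an upper bound of order $d^4/n$.

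The direct and total effects are the cases $k=k'=0$ and $|k-k'|=d$ of the first row. Their upper bounds are due to Kandiros et al. (2024), and their minimax risks are studied by Kandiros, Harshaw and Sävje (2026) and Karwa and Airoldi (2026).

### 4.3 A priority design aligned with the estimand

The upper bounds use a variant of PD-1 in which cells on the same side of the exposure range barely compete. Its input is an ordered list of *requests*. A request $u$ names a cell of a unit $i(u)$, inherits that cell's side and relative margin, and has a probability $x_u$. Several requests may name the same cell.

**Design (PD-2).**

1. Activate the requests independently, with $\xi_u\sim\mathrm{Bernoulli}(x_u)$. An active request *covers* $\mathcal C_{i(u)}$.
2. A unit covered more than once is *shared*. Treat it if the first request covering it is high, and assign it control if that request is low.
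3. A unit covered exactly once is *private* to that request. Each active request assigns its private units so as to reveal its cell, if this is possible.
4. Assign control to all remaining units.

Let $J_{il}=\mathbf 1\{l\in\mathcal C_i\}+2|N_i\cap\mathcal C_l|/(d_i+1)$, and abbreviate $J_{uv}=J_{i(u)i(v)}$.

**Lemma 6 (Reveal condition under PD-2).** *An active request $u$ reveals its cell if*
$$
\sum_{v\ne u}J_{uv}\xi_v<1\qquad\text{and}\qquad\frac1{\rho_u}\sum_{v\prec u,\ v\text{ on the opposite side}}J_{uv}\xi_v<1 .
$$

Only requests from the opposite side are charged against the margin. The next two propositions yield Theorem 5.

**Proposition 7 (Upper bound from a single cut).** *On every graph of maximum degree $d$, for all weights $w$ and every $t\in(0,1]$, some instance of PD-2 has an unbiased estimator with*
$$
\sup_Y\operatorname{Var}(\hat\tau)\le\frac{CD}{n}\left\{\frac{W^2}{t}+D\,A(t)B(t)\right\}.
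$$

**Proposition 8 (Lower bounds for contrasts).** *Let $w$ be a contrast and $n\ge Cd^2$. Then $R(w)\ge cDW^2/n$. Moreover, if $s\le t\le1/32$ and $(\alpha,\beta)$ is either $(A(s),B(t))$ or $(B(s),A(t))$, then*
$$
R(w)\ge c\min\{D\,\Gamma_{s,t}(\alpha,\beta)/n,\ \beta^2\}.
$$

The proofs are given in Appendices B.1, B.2 and B.4.

## 5. Implications for designs and estimands

### 5.1 The estimand can be chosen after the experiment

Under count exposure, PD-1 estimates every contrast with variance $O(d^2W^2/n)$. By Proposition 8, a design built for one contrast improves this worst-case rate by a factor of at most order $d$. By Theorem 5, it gains nothing for the total effect. Leaving the estimand unspecified at the design stage therefore has a polynomial cost, not an exponential one.

On a regular graph, $\hat\tau_w=\sum_{z,k}w(z,k)\hat\mu(z,k)$. The band of Corollary 2, multiplied by $W$, thus covers all contrasts at once. This includes a threshold or a policy selected after seeing the data.

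### 5.2 The bottleneck is the two ends of the exposure range

With an aligned design, the direct treatment effect, an ACE, is as easy as the expected direct effect. The expected indirect effect, an ECE, is as hard as the total treatment effect. Small propensities under classical designs do not predict difficulty either. Comparing no treated neighbors with 90 percent treated neighbors involves two exponentially rare conditions, yet has risk of order $d/n$. The risk rises to $d^2/n$ only as 90 percent approaches 100 percent.

## 6. Discussion

Several questions remain. We do not know the exact logarithmic factor for general contrasts in Theorem 4. The lower bounds of Section 4 are worst-case over graphs, and particular graphs can be easier. Theorem 1 holds for all exposure mappings, but we have shown that it is sharp only when $\kappa=O(K/d)$. The constants have not been optimized. Finally, all results take the graph and the exposure mapping to be correctly specified.

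## Appendix A. Proofs for Section 3

### A.1 Proof of Theorem 1 and Corollary 2

**Bounds on $M$.** By Definition 1, $r_a\le\kappa(m_a+1)$, and unit $l$ has at most $\kappa(d_l+1)$ cells. The symmetric matrix $T_{il}=|\mathcal C_i\cap\mathcal C_l|$ has row sums $\sum_{j\in\mathcal C_i}(d_j+1)\le b$. For $a$ of unit $i$ and $v$ of unit $l$,
$$
M_{av}\le\mathbf 1\{i\in\mathcal C_l\}+\kappa\,T_{il}\,\frac{\mathbf 1\{r_v\le r_a\}}{r_a}.\tag{A.1}
$$
Each term on the right, viewed as a matrix indexed by cells, has row sums at most $\kappa b$. Hence $\mathbb E\sum_vM_{av}\xi_v\le2\kappa bx=1/2$, and $\pi_a\ge1/2$.

The first term is symmetric, so its operator norm is at most $\kappa b$. The second is a submatrix of $\kappa\,T\otimes H$, where $H_{rs}=\mathbf 1\{s\le r\}/r$. Hardy's inequality states that $H$ has norm at most $2$ on $\ell^2$ (Hardy, Littlewood and Pólya, 1952, Theorem 326). Since all entries are nonnegative,
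$$
\|M\|\le3\kappa b.\tag{A.2}
$$

**Unbiasedness and variance.** Put $y_a=w_aY_a$. Active cells with $\psi_a>0$ are revealed, so
$$
n\hat\tau_w=\sum_a\frac{y_a\xi_a\psi_a}{x\pi_a}.
$$
The variable $\psi_a$ depends only on draws before $a$, so this sum has mean $\sum_ay_a$.

Expose the draws in the order $\prec$. The increment of the Doob martingale at $v$ is $(\xi_v-x)h_v$, where
$$
h_v=\frac{y_v\psi_v}{x\pi_v}+\sum_{a\succ v}\frac{y_a}{\pi_a}\big\{\mathbb E(\psi_a\mid\text{past},\xi_v=1)-\mathbb E(\psi_a\mid\text{past},\xi_v=0)\big\}.
$$
Changing $\xi_v$ changes $\psi_a$ by at most $M_{av}$. Therefore
$$
|h_v|\le\bar h_v:=\frac{2|y_v|}{x}+2\sum_aM_{av}|y_a|,
$$
and this bound is not random. By (A.2), the sum of the conditional variances is always at most
$$
x\sum_v\bar h_v^2\le4x\,(1/x+3\kappa b)^2\sum_ay_a^2=49\,\kappa b\sum_ay_a^2 .
$$
This proves the variance bound.

**Tails.** If $|Y_a|\le1$, then $\sum_ay_a^2\le nW^2$. Every unit has at least two cells, so $\kappa b\ge\sum_{i\in\mathcal C_l}\kappa(d_i+1)\ge2(d_l+1)$. By (A.1),
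$$
\sum_aM_{av}|y_a|\le W(d_l+1+\kappa b)\le\tfrac32\kappa bW,
$$
and so $\bar h_v\le11\kappa bW$.

Freedman's (1975) inequality states that a martingale with increments bounded by $L$ and total conditional variance at most $\sigma^2$ deviates by $u$ or more with probability at most $2\exp\{-u^2/(2\sigma^2+2Lu/3)\}$. Take $u=nt$ with $t\le W$, and note that $98+22/3<106$.

For Corollary 2 we have $\kappa\le4$ and $W=1$. The weights change only when $\phi$ crosses a fraction with denominator at most $d$, so there are at most $2D^2$ distinct estimands. A union bound finishes the proof. $\square$

### A.2 Proof of Theorem 3

**Many levels are rarely observed.** We partition the units into $n'\ge K$ classes of equal size and find a number $N$ with
$$
1\le N\le16n'/K\qquad\text{and}\qquad N\le\max(1,16/V),
$$
such that under every assignment at least $K/4$ exposure levels each occur in at most $N$ classes.

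In setting (ii), the classes are the $n'=n/d$ sides of the bipartite components. All units of a side have the same exposure, so $N=2n'/K$ works.

In setting (i), the classes are single units and $K=d+1$. Let $p$ be the treated fraction and $S_i$ the count of unit $i$. The vector $\mathbf z-p\mathbf 1$ is orthogonal to $\mathbf 1$ and has squared norm at most $n/4$. Hence $\sum_i(S_i-pd)^2\le\lambda^2n/4$, and at most $4\lambda^2n/d^2$ units have $|S_i-pd|\ge d/4$. At least $K/2$ levels lie at distance $d/4$ or more from $pd$. Fewer than $K/4$ of these levels can hold more than $16\lambda^2n/(d^2K)$ units. We take $N$ to be the larger of this number and $1$. The bound $N\le16n'/K$ follows from $\lambda\le d$.

**The prior.** Fix $\delta\le1/2$, and draw $\theta_e$ uniformly from $\{-\delta,\delta\}$, independently across levels. For each class and level, draw an independent sign with mean $\theta_e$. Use it as $Y_i(0,e)=Y_i(1,e)$ for all units in that class. Then $\mu(0,e)$ is an average of $n'$ such signs.

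Condition on the design's draws. Two laws with Kullback–Leibler divergence $\mathrm{KL}$ cannot be told apart with average error below $e^{-\mathrm{KL}}/4$ (Bretagnolle and Huber, 1979). One sign carries divergence $\delta\log\{(1+\delta)/(1-\delta)\}\le3\delta^2$. So for at least $K/4$ levels, any guess of $\theta_e$ is wrong with probability at least $e^{-3N\delta^2}/4$.

**Mean squared error.** Take $\delta^2=1/(4N)$. The error probability then exceeds $1/9$, so
$$
\frac1K\sum_e\mathbb E\{\hat\mu(0,e)-\theta_e\}^2\ge\frac{\delta^2}{36}.
$$
Also $\mathbb E\{\mu(0,e)-\theta_e\}^2\le1/n'\le64\delta^2/K$. The average risk is thus at least $\delta^2/72-64\delta^2/K$, which exceeds $c\delta^2$ for $K\ge K_0$.

**Uniform error.** Take $\delta^2=\min\{1/4,\log K/(6N)\}$. The levels are independent given the assignment. Hence any guess of the whole vector $\theta$ is right with probability at most
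$$
(1-K^{-1/2}/4)^{K/4}\le e^{-\sqrt K/16}.
$$
Since $n'\delta^2\ge cK$, Hoeffding's inequality shows that $\max_e|\mu(0,e)-\theta_e|<\delta/2$ except with probability $2Ke^{-cK}$. On that event, estimators with uniform error below $\delta/2$ recover $\theta$ from their signs. So for $K\ge K_0$ the uniform error is at least $\delta/2$ with probability at least $1/2$.

Both bounds hold on average over the prior, and hence for some table. $\square$

## Appendix B. Proofs for Section 4

### B.1 Proof of Lemma 6, and an auxiliary variance bound

Let $u$ be a low request for $(i,z,k)$; the high case is symmetric. The first condition implies that no other active request covers $i$, so $i$ is private to $u$. It also implies that fewer than $(d_i+1)/2$ neighbors of $i$ are shared. So at least $d_i/2\ge k$ neighbors are private to $u$.

A shared neighbor is treated only if an earlier high request covers it. By the second condition there are fewer than $(d_i+1)\rho_u/2=(k+1)/2$ such neighbors, and hence at most $k$. The request can therefore bring the count to exactly $k$ using its private neighbors. $\square$

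We use the Efron–Stein (1981) inequality in the following form. If $F$ is a function of independent Bernoulli$(x_v)$ variables, then $\operatorname{Var}F\le\sum_vx_v\mathbb E(\Delta_vF)^2$, where $\Delta_vF$ is the change in $F$ when $\xi_v$ goes from $0$ to $1$.

**Lemma B.1.** *Let $M_{uv}\ge0$, $M_{uu}=0$ and $\sum_vM_{uv}x_v\le1/2$ for all $u$. Put $\psi_u=(1-\sum_vM_{uv}\xi_v)_+$ and $\pi_u=\mathbb E\psi_u$. For constants $y_u$, the sum $F=\sum_uy_u\xi_u\psi_u/(x_u\pi_u)$ has mean $\sum_uy_u$, and*
$$
\operatorname{Var}F\le12\sum_u\frac{y_u^2}{x_u}+8\sum_vx_v\Big(\sum_u|y_u|M_{uv}\Big)^2 .
$$

*Proof.* The mean is correct because $\psi_u$ does not depend on $\xi_u$. Let $M'_{uv}=\min(1,M_{uv})$. Since $\pi_u\ge1/2$,
$$
|\Delta_vF|\le\frac{2|y_v|}{x_v}+2\sum_u\frac{|y_u|\xi_uM'_{uv}}{x_u}.
$$
By independence,
$$
\mathbb E(\Delta_vF)^2\le\frac{8y_v^2}{x_v^2}+8\Big(\sum_u|y_u|M'_{uv}\Big)^2+8\sum_u\frac{y_u^2M'_{uv}}{x_u}.
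$$
Multiply by $x_v$, sum over $v$, and use $\sum_vM'_{uv}x_v\le1/2$. $\square$

To allow unequal degrees, put $\Lambda_l=\sum_iJ_{il}$ and $\eta_l=1/\{48(D+\Lambda_l)\}$. The row sums of $J$ are at most $3D$, so $\sum_l\Lambda_l\le3nD$. It follows that
$$
\sum_lJ_{il}\eta_l\le\frac1{16}\ \text{ for all }i,\qquad\sum_l\frac1{\eta_l}\le CnD,\qquad\sum_l\eta_l\Lambda_l^2\le nD.\tag{B.1}
$$

### B.2 Proof of Proposition 7

Write $A=A(t)$ and $B=B(t)$, and suppose by symmetry that $B\le A$. Make one request for each cell with $w_a\ne0$, in three consecutive tiers:

1. high cells with $\rho_a\le t$, with $x_a=\eta_i|w_a|/(DA)$;
2. low cells with $\rho_a\le t$, with $x_a=\eta_it|w_a|/W$;
3. all other cells, also with $x_a=\eta_it|w_a|/W$.

The tier-one probabilities of unit $i$ sum to at most $\eta_iB/(DA)\le\eta_i/D$. This is at most $\eta_it$, because the tier is empty unless $t\ge1/D$. The other probabilities of unit $i$ sum to at most $\eta_it$. For $u\ne v$, set
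$$
M_{uv}=J_{uv}\big(1+\rho_u^{-1}\mathbf 1\{v\prec u,\ v\text{ on the opposite side}\}\big).
$$
By (B.1), the first summand contributes at most $1/8$ to $\sum_vM_{uv}x_v$. The second contributes nothing for $u$ in tier one. It contributes at most $1/16$ in tier two, where $\rho_u\ge1/D$, and at most $1/8$ in tier three, where $\rho_u>t$.

So Lemma B.1 applies with $y_u=w_uY_u$. By Lemma 6, $F/n$ is a function of the observed data, and it is unbiased. The first sum in Lemma B.1 is at most $(DAB+W^2/t)\sum_i\eta_i^{-1}$. For a request $v$ of unit $l$,
$$
\sum_u|w_u|M_{uv}\le\Lambda_l\big(2W/t+DA\,\mathbf 1\{v\text{ is in tier one}\}\big).
$$
The second sum is therefore at most
$$
\sum_l\eta_l\Lambda_l^2\left\{\frac{B}{DA}\Big(\frac{2W}t+DA\Big)^2+\frac{4W^2}t\right\}\le CnD\left(DAB+\frac{W^2}{t}\right),
$$
where the first term in braces is absent if $B=0$. Apply (B.1) to the first sum and divide by $n^2$. $\square$

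### B.3 Proof of Theorem 4(i)

Each cell is requested at several priorities. The estimator uses the latest request of the cell that the opposite side has not blocked, and the earlier requests serve as reserves.

**The requests.** Let $H=\lceil\log_2D\rceil$, and let $t_j=2^{j-H}$ for $0\le j\le H$. Write $A_j=A(t_j)$, $B_j=B(t_j)$ and $Q=Q(w)$. The *scale* $g(a)$ of a cell is the least $g$ with $\rho_a\le t_g$, so that $\rho_a>t_{g(a)}/2$. Put
$$
X_j=\min(t_j,A_j^2/Q),\qquad X_j'=\min(t_j,B_j^2/Q).
$$
For each low cell $a$ of unit $i$ with $w_a\neq0$, and each *stage* $j\ge g(a)$, make a request $(a,j)$ with
$$
x_{a,j}=\frac{\eta_iX_j|w_a|}{(H+1)A_{g(a)}}.
$$
High requests are defined in the same way from $X'$ and $B$. Order all requests by stage. The stage-$j$ probabilities of unit $i$ sum to at most $\eta_iX_j$ on the low side and $\eta_iX_j'$ on the high side.

We estimate the low part of $\tau_w$. The high part is symmetric, and the variance of the sum is at most twice the sum of the two variances.

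**The estimator.** For a low cell $a$ of unit $i$ and scale $g$, define
$$
S_{a,j}=\Big[1-\sum_{v\text{ high}}J_{i\,i(v)}\,\xi_v\big(2+\rho_a^{-1}\mathbf 1\{v\text{ has stage at most }j\}\big)\Big]_+,\qquad g\le j\le H,
$$
and let $S_{a,H+1}=0$. We have $\sum_{j\le g}X_j'\le2t_g$ and $\sum_jX_j'\le2$. So (B.1) gives $\mathbb ES_{a,g}\ge1-(4+4)/16=1/2$. Set
$$
\theta_{a,j}=\frac{S_{a,j}-S_{a,j+1}}{\mathbb ES_{a,g}}\in[0,2].
$$
The sum $\sum_j\theta_{a,j}=S_{a,g}/\mathbb ES_{a,g}$ has mean one and is at most two. For $j<H$, the difference $S_{a,j}-S_{a,j+1}$ lies in $[0,1]$ and, by (B.1), has mean at most $X'_{j+1}/(8t_g)$. Consequently
$$
\mathbb E\theta_{a,j}^2\le p_{g,j},\qquad\text{where}\quad p_{g,j}=\min(4,X'_{j+1}/t_g)\ \text{ for }j<H,\quad p_{g,H}=4 .
$$

For distinct low requests put $M_{uv}=2J_{uv}$. Then $\sum_vM_{uv}x_v\le1/4$. With $\psi_u$ and $\pi_u$ as in Lemma B.1, let
$$
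F=\sum_{u=(a,j)\text{ low}}w_aY_a\,\theta_{a,j}\,\frac{\xi_u\psi_u}{x_u\pi_u}.
$$
If $\xi_u\psi_u\theta_{a,j}>0$, the low and high requests each contribute less than $1/2$ to the first sum in Lemma 6. The second condition of that lemma holds because $S_{a,j}>0$. So $F$ is a function of the observed data.

The $\theta_{a,j}$ depend only on the high draws. Given those draws, Lemma B.1 shows that $F$ has mean
$$
\bar F=\sum_{a\text{ low}}w_aY_a\frac{S_{a,g(a)}}{\mathbb ES_{a,g(a)}} .
$$
Hence $F/n$ is unbiased for the low part of $\tau_w$.

**Conditional variance.** For a low request $v$ of unit $l$, we have $\sum_{u=(a,j)}|w_a|\theta_{a,j}M_{uv}\le4W\Lambda_l$. By Lemma B.1 and (B.1), the expected conditional variance is at most
$$
CnD\Big\{W^2+(H+1)\sum_{g\le j}\frac{A_g^2\,p_{g,j}}{X_j}\Big\},
$$
where the sum is over pairs with $A_g>0$. We claim that each summand is at most $8Q$.

If $X_j=A_j^2/Q$, the summand is at most $4Q$. This case includes $j=H$, because $Q\ge W^2$. Otherwise $j<H$ and $X_j=t_{j+1}/2$, so the summand is at most
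$$
\min\left\{\frac{8A_g^2}{t_{j+1}},\ \frac2Q\cdot\frac{A_g^2B_{j+1}^2}{t_gt_{j+1}}\right\}.
$$
Since $\Gamma_{t_g,t_{j+1}}(A_g,B_{j+1})\le Q$, one of these two terms is at most $8Q$. The expected conditional variance is thus at most $CnD(H+1)^3Q$.

**Variance of the conditional mean.** Changing one high draw of unit $l$ at stage $j$ changes $\bar F$ by at most $4\Lambda_l(W+\sum_{g\ge j}A_g/t_g)$. The Efron–Stein inequality gives
$$
\operatorname{Var}\bar F\le16\sum_l\eta_l\Lambda_l^2\sum_jX_j'\Big(W+\sum_{g\ge j}\frac{A_g}{t_g}\Big)^2 .
$$
Now $\sqrt{X_j'}\,W\le\sqrt Q$. For $g\ge j$ we also have
$$
\sqrt{X_j'}\,\frac{A_g}{t_g}\le\frac{A_gB_g}{t_g\sqrt Q}\le\sqrt Q .
$$
Hence $\operatorname{Var}\bar F\le CnD(H+1)^3Q$. Adding the two contributions and dividing by $n^2$ completes the proof. $\square$

### B.4 Proof of Proposition 8 and Theorem 4(ii)

**Lemma B.2.** *Suppose at least $n/4$ units are divided into $h$ blocks of equal size, and each block into $q$ columns of equal size. Let $E_1$ and $E_2$ be disjoint sets of pairs $(z,k)$ with total absolute weights $\alpha$ and $\beta$. Suppose that under every assignment, in each block that reveals a pair in $E_2$, the units revealing pairs in $E_1$ lie in at most $\nu\le q/2$ columns. Then every strategy has worst-case risk at least*
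$$
c\min\left\{\frac{\alpha^2}{h(\nu+2)},\ \frac{\alpha\beta}{h\sqrt{\nu+2}},\ \beta^2\right\}.
$$

*Proof.* Draw $\theta$ uniformly from $[-1,1]$, and then $L$ independent signs with mean $\theta$. Call this a *mixed sequence*. After $L'$ of the signs are observed, the expected posterior variance of $\theta$ is $2/\{3(L'+2)\}$, by the beta–binomial formula. The Bayes risk for the average of all $L$ signs is therefore at least
$$
\Big(1-\frac{L'}L\Big)^2\frac{2}{3(L'+2)}.\tag{B.2}
$$

Attach one mixed sequence to the $h$ blocks, and an independent mixed sequence to the $q$ columns of each block. For a unit in a block, let its outcome at a pair in $E_2$ be the sign of its block times the sign of the weight. At a pair in $E_1$, use the sign of its column times the sign of the weight. Set all other outcomes to zero. Then
$$
\tau_w=\omega(\alpha\bar U_1+\beta\bar U_2),
$$
where $\omega\ge1/4$ is the fraction of units in blocks, $\bar U_1$ averages the column signs and $\bar U_2$ averages the block signs.

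Condition on the design's draws, and let $h'$ be the number of blocks that reveal a pair in $E_2$. The sequences remain independent given the data. By (B.2), the Bayes risk is at least
$$
c\left\{\frac{\alpha^2h'}{h^2(\nu+2)}+\frac{\beta^2(1-h'/h)^2}{h'+2}\right\}.
$$
The three terms of the lemma come from the cases $h'\ge h/2$, $1\le h'<h/2$ and $h'=0$. The middle case uses the inequality of arithmetic and geometric means. $\square$

In each construction below, the blocks take up between $n/4$ and $n/2$ units. The remaining units carry any $d$-regular graph. One exists because their number is at least $d+1$ and its product with $d$ is even.

**The first bound.** Label the pair $(z,k)$ by $2k+z$. Because $w$ sums to zero, no label carries more than half of the absolute weight $W$. So there is a label $y$ such that $E_1=\{\text{labels}\le y\}$ and $E_2=\{\text{labels}>y\}$ each carry at least $W/4$.

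A clique on $d+1$ units with $T$ treated units reveals only the labels $2T-1$ and $2T$. One side of $K_{d,d}$ reveals only the labels $2k$ and $2k+1$, for a single $k$. Use cliques as blocks if $y$ is even, and sides of copies of $K_{d,d}$ if $y$ is odd. Then no block reveals both $E_1$ and $E_2$. Lemma B.2, with $q=1$, $\nu=0$ and $h\le Cn/D$, gives $R(w)\ge cDW^2/n$.

**The second bound.** By exchanging treatment and control, we may take $\alpha=A(s)>0$ and $\beta=B(t)$. Let $E_1$ be the low pairs with $\rho\le s$, and $E_2$ the high pairs with $\rho\le t$. Put
$$
r=\lfloor sD\rfloor\ge sD/2,\qquad q=\lfloor d/(4r)\rfloor\ge d/(8r).
$$
These inequalities use $sD\ge1$ and $r\le d/16$.

A block is a $q\times q$ grid with $2r$ units at each site. Two units are adjacent when their sites share a row or a column. This graph is regular of degree $2r(2q-1)-1<d$. Take
$$
h=\lfloor n/(4rq^2)\rfloor\le64sn/D
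$$
blocks. Their union has an even number of units, at least $n/4$. While its degree is below $d$, its complement has minimum degree at least half the number of its vertices. The complement then contains a Hamilton cycle (Dirac, 1952), and hence a perfect matching. Add such matchings until the union is $d$-regular.

A unit that reveals a pair in $E_1$ has at most $r$ treated units in its closed neighborhood, which contains its whole column. So every site of that column holds at least $r$ control units. A unit that reveals a pair in $E_2$ has at most $tD$ control units in its row, and this row meets every column.

Therefore, in a block that reveals $E_2$, at most $\nu=\lfloor tD/r\rfloor$ columns reveal $E_1$. Here $\nu\le d/(16r)\le q/2$ and $\nu+2\le4t/s$. Substituting the bounds on $h$ and $\nu$ into Lemma B.2 gives
$$
R(w)\ge c\min\left\{\frac{D\alpha^2}{nt},\ \frac{D\alpha\beta}{n\sqrt{st}},\ \beta^2\right\}.
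$$
This proves Proposition 8.

**Theorem 4(ii).** Terms of $Q(w)$ with $t>1/32$ are at most $32W^2$, so the first bound covers them. A nonzero term with $t\le1/32$ has $s\ge1/D$ and $\beta\ge w_{\min}$. Then
$$
D\,\Gamma_{s,t}(\alpha,\beta)/n\le D^2W\beta/n\le\beta^2,
$$
and the second bound covers it. $\square$

### B.5 Proof of Theorem 5

Each row is a contrast, so $R(w)\ge cDW^2/n$ by Proposition 8. We refer to this as the *baseline* order.

**ACEs.** Here $W=2$. If both pairs are on the same side, then $|k-k'|\le d/2$ and $A(1)B(1)=0$. Proposition 7 with $t=1$ gives the baseline order.

Otherwise, let $\rho$ be the larger of the two relative margins. It is of order $(D-|k-k'|)/D$. Proposition 7 with $t=\rho/2$ gives the upper bound $CD/(n\rho)$, since $A(t)B(t)=0$. The matching lower bound is the baseline if $\rho>1/32$. If $\rho\le1/32$, it is Proposition 8 with $s=t=\rho$ and $\alpha=\beta=1$.

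**A tail estimate.** The high pairs with $\rho\le1/8$ are those with $k\ge7D/8$. Let $p\le3/4$. Hoeffding's inequality shows that these pairs have total $P_p$-probability at most $Ce^{-cd}$, and this remains true conditionally on any one treatment.

The derivative of a probability with respect to one unit's treatment probability is the difference of two such conditional probabilities. Summing over the closed neighborhood, each of
$$
g_p(k),\qquad|\partial_pg_p(k)|,\qquad|\partial_pP_p(z,k)|
$$
has total at most $CDe^{-cd}\le C/D$ over these pairs. The symmetric statement holds for low pairs when $p\ge1/4$.

Whenever $\min\{A(1/8),B(1/8)\}\le CW/D$, Proposition 7 with $t=1/8$ gives the baseline order.

**Expected direct and indirect effects.** For the direct effect, $W=2$. For the indirect effect, $W\ge1$, because $\sum_kk\,\partial_pg_p(k)=d$. In both cases the tail estimate gives the baseline order.

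**Expected policy effects.** Let $p<p'$. The weights on treated pairs sum to $p'-p$, so $W\ge2(p'-p)$.

Suppose first that $p'-p\le1/2$. Then $[p,p']$ lies in $[0,3/4]$ or in $[1/4,1]$. Integrating the tail estimate for $\partial_pP_p$ over $[p,p']$ gives $\min\{A(1/8),B(1/8)\}\le CW/D$. The risk has the baseline order, as claimed.

Now suppose that $p'-p>1/2$, so that $1\le W\le2$. Put $\sigma=\max(p,1-p')$, and assume by symmetry that $\sigma=1-p'$. The claimed rate is of order $D/\{n(\sigma+1/D)\}$.

For the upper bound, if $\sigma D\le8$, apply Proposition 7 with $t=1/(2D)$. Otherwise take $t=\sigma/4$. Under both policies, the number of control neighbors is stochastically at least Binomial$(d,\sigma)$. The Chernoff bound gives $B(t)\le2e^{-\sigma d/8}$, so $DA(t)B(t)\le C/\sigma$, and Proposition 7 applies again.

For the lower bound, let $t=8(\sigma+1/D)$. If $t>1/32$, the baseline suffices. Otherwise, Markov's inequality shows that $P_p$ gives probability at least $7/8$ to the low pairs with $\rho\le t$, and that $P_{p'}$ gives probability at least $7/8$ to the high pairs with $\rho\le t$. Hence $A(t),B(t)\ge3/4$. Proposition 8 with $s=t$ gives $R(w)\ge cD/(nt)$. $\square$
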